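\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{A Short Solution of Peter Winkler's Pizza Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob alternately take slices of an unevenly cut pizza. Alice begins wherever she likes, and the eaten part must stay connected. Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr, and independently Knauer, Micek and Ueckerdt, proved Winkler's conjecture that Alice can always get $4/9$ of the pizza. She can even do so with at most two jumps, that is, turns in which she declines the slice just uncovered by Bob. We give a short self-contained proof of this theorem, including the bound on the jumps. An exact formula for Alice's gain and one extremal choice, made twice, replace the structural analysis and the auxiliary game of the earlier proofs. The same argument gives the optimal constant $7/16$ for one jump.
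\end{abstract}

\section{Introduction}

The pizza game was invented by D.~E.~Brown in 1996 (see~\cite{BB}). A round pizza is cut into slices, and Alice and Bob take them one at a time, alternately. Alice moves first and has a free choice. Every later slice must be next to one that is already gone. In 2008 Peter Winkler conjectured that Alice can secure $4/9$ of every pizza.

We use the terminology of~\cite{CKMSV}. A pizza is a circular sequence $P=p_0p_1\dots p_{n-1}$ of slices with sizes $|p_i|\ge0$, whose sum is $|P|$. A turn other than the first is a \emph{shift} if it takes a neighbor of the slice taken in the preceding turn, and a \emph{jump} if it does not. A \emph{$j$-jump strategy} never calls for more than $j$ jumps. A strategy has \emph{gain} $g$ if it collects total size at least $g$ against every play of the opponent.

For even $n$ the slices split into two alternating classes. By starting in the heavier class and always shifting, Alice collects that class and gains $|P|/2$. The difficulty lies in odd $n$. Our aim is a simple proof of the following theorem.

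\begin{thm}[\cite{CKMSV}; see also \cite{KMU}]\label{t:main}
On every pizza $P$, Alice has a two-jump strategy with gain $4|P|/9$.
\end{thm}

For completeness we also verify that the constant cannot be raised, however often Alice jumps.

\begin{thm}[\cite{BB,CKMSV,KMU}]\label{t:upper}
There is a pizza of size $9$ on which Bob has a strategy with gain $5$.
\end{thm}

A few additional lines give the bound for one jump, which is shown in~\cite{CKMSV} to be optimal too.

\begin{thm}[\cite{CKMSV}]\label{t:one}
On every pizza $P$, Alice has a one-jump strategy with gain $7|P|/16$.
\end{thm}

Winkler's conjecture was settled independently by Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKMSV} and by Knauer, Micek and Ueckerdt~\cite{KMU}. Both proofs first construct a partition of the pizza into three special parts, by means of minimal triples of half-circles in~\cite{CKMSV}, and of best answers and the heavy greens property in~\cite{KMU}. One part is then glued into a smaller pizza and partitioned again, and a strategy for the smaller pizza is transferred to the original game. Brown and Brown~\cite{BB} sketch a third, non-constructive proof of the bound $4/9$ by reduction to a finite problem.

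The strategies used below are essentially those of~\cite{CKMSV,KMU}. We owe to these papers the description of a game without jumps by its final cut, the use of three special cuts, the start at a median slice, and the idea of nesting one strategy inside another. What we simplify is the analysis. Lemma~\ref{l:gain} expresses Alice's share in an arbitrary game through one function on the cuts, with a separate term for each jump. Strategies can therefore be combined by adding their terms, and no second pizza or simulated game is needed. All the required structure comes from Lemma~\ref{l:pair}, an elementary statement about a sequence of real numbers.

Section~\ref{s:lower} contains the whole proof of Theorem~\ref{t:main}. Theorems~\ref{t:upper} and~\ref{t:one} follow in Sections~\ref{s:upper} and~\ref{s:one}.

\section{The lower bound}\label{s:lower}

We may assume that $n\ge3$ is odd and that $|P|=1$.

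\subsection{Preliminaries}

Unroll the pizza periodically along the real line, so that $p_i$ is the segment $[i,i+1]$. The integers are called \emph{cuts}, and the ends of every interval will be cuts. In an interval $I$ of odd length, the first, third, \dots, last slices are \emph{outer} and the others are \emph{inner}. Their total sizes are $\out I$ and $\inn I$. A subinterval of $I$ is \emph{outer} (\emph{inner}) if it begins and ends with an outer (inner) slice of $I$.

For a cut $k$ put
$$h(k):=\out[k,k+n].$$
The function $h$ has period $n$; its values are the sizes of the half-circles of~\cite{CKMSV}. By definition,
\begin{equation}\label{e:step}
h(k)+h(k+1)=1+|p_k|.
\end{equation}
Summing these equations with alternating signs, we obtain for every interval $[a,b]$ of odd length
\begin{equation}\label{e:odd}
h(a)+h(b)=1+\out[a,b]-\inn[a,b].
\end{equation}

During a game, the slices taken so far form the \emph{eaten interval}. Every turn after the first moves one of its ends outwards by one. Alice shifts if she moves the same end as Bob just did, and jumps if she moves the other end. We record her last turn as moving the same end. If the game finishes with the eaten interval $[k,k+n]$, we call $h(k)=h(k+n)$ its \emph{final value}.

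Suppose that Bob has just moved one end to $w$, the other end is at $z$, and Alice jumps. The \emph{bonus} of this jump is $h(z)-h(w)$.

\begin{lem}\label{l:gain}
In every game, Alice's share equals the final value plus the sum of the bonuses of her jumps.
\end{lem}

\begin{proof}
We show that whenever Alice leaves the eaten interval $[l,r]$, she owns $\out[l,r]$ plus the bonuses so far. This holds after her first turn. By symmetry, let Bob take $p_r$ next. If Alice shifts, both her share and the outer size grow by $|p_{r+1}|$. If she jumps, her share grows by $|p_{l-1}|$, and the outer size becomes $|p_{l-1}|+\inn[l,r]+|p_r|$. The difference is made up by the bonus, which by \eqref{e:step} and \eqref{e:odd} is
\[
h(l)-h(r+1)=\out[l,r]-\inn[l,r]-|p_r|.\qedhere
\]
\end{proof}

We say that the slice $[i,i+1]$ \emph{sees} the cuts $i,i-2,i-4,\dots$ and the cuts $i+1,i+3,i+5,\dots$. An outer slice of an interval sees both ends of that interval. A turn of Bob followed by a shift moves one end by two, which gives the following.

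\begin{obs}\label{o:see}
Let $s$ be an outer slice of the eaten interval after a turn of Alice. As long as she only shifts, $s$ sees both ends of the eaten interval after each of her turns.\qed
\end{obs}

\subsection{Minimal pairs}

\begin{lem}\label{l:pair}
Let $I=[a,b]$ have odd length, let $\varphi$ be a real function on the cuts of $I$, and let $t$ be a real number. Call a cut $z\in I$ \emph{low} if $\varphi(z)<t$. Suppose that $a$ and $b$ are low, no two consecutive cuts are low, and every inner slice of $I$ sees a low cut. Then $I$ has an inner subinterval $[x,y]$ with low ends such that
$$\varphi(z)\ge\min\{\varphi(x),\varphi(y)\}$$
for every cut $z\in I$ seen by an outer slice of $[x,y]$.
\end{lem}

\begin{proof}
Let $y$ be the last low cut with the parity of $a$. Then $y+1$ is not low, so $y+1<b$ and $[y+1,y+2]$ is an inner slice. It sees a low cut $x$. By the choice of $y$, this cut is not among $y+2,y+4,\dots$, so it is among $y-1,y-3,\dots$. Thus there is an inner subinterval with low ends.

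Now let $[x,y]$ be such a subinterval with $\varphi(x)+\varphi(y)$ minimum. If an outer slice of $[x,y]$ sees $z\in I$, then $[z,y]$ or $[x,z]$ is again an inner subinterval of $I$. Hence $\varphi(z)<\min\{\varphi(x),\varphi(y)\}$ would contradict minimality.
\end{proof}

\subsection{An auxiliary strategy}

Let $I$ be an interval of odd length less than $n$. Suppose that after a turn of Alice the eaten interval is an inner subinterval of $I$. Alice \emph{sweeps} $I$ as follows: she shifts until Bob reaches an end of $I$, and she answers that turn by a jump.

While she shifts, she takes inner slices of $I$ and Bob takes outer ones, so it is indeed Bob who first reaches an end of $I$. Her jump then takes an outer slice of $I$, and it is not the last turn because $I$ has fewer than $n$ slices. So a sweep uses one jump, and after it \emph{the eaten interval is an outer subinterval of $I$}.

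\begin{lem}\label{l:median}
Let $I=[a,b]$ have odd length, where $3\le b-a<n$. Alice can choose her first slice and then sweep $I$ so that the bonus is at least
$$1-h(a)-h(b)-\tfrac12\inn I.$$
\end{lem}

\begin{proof}
She starts with a median inner slice $s$, that is, one for which the inner slices on either side of $s$, together with $s$, have size at least $\frac12\inn I$. By symmetry, let Bob reach $a$, and let $[a,z]$ be eaten at that moment. By \eqref{e:step}, the bonus is
$$h(z)-h(a)=-|p_a|+|p_{a+1}|-\dots+|p_{z-1}|\ \ge\ \tfrac12\inn I-\out I,$$
since $[a,z]$ contains $s$. By \eqref{e:odd}, this is the stated bound.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $t:=4/9$ and suppose that Alice has no two-jump strategy with gain $t$. All shares below are computed by Lemma~\ref{l:gain}.

\medskip\noindent
\emph{Step 1: No jump.}
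Rotate the pizza so that $h(0)=h(n)$ is the minimum of $h$. If the final eaten interval $[k,k+n]$ contains a slice of $[0,n]$, then one of its ends lies in $[0,n]$. So if Alice starts with a slice $s$ of $[0,n]$ and only shifts, then by Observation~\ref{o:see} she gets $h(z)$ for some $z\in[0,n]$ seen by $s$. Hence every such $s$ sees a cut $z\in[0,n]$ with $h(z)<t$. In particular, $h(0)=h(n)<t$. By \eqref{e:step}, $h$ is not below $t$ at two consecutive cuts.

Lemma~\ref{l:pair}, applied to $h$ on $[0,n]$, now gives an inner subinterval $[u,v]$. Here $u$ is odd, $u\ge3$, and $v$ is even. After reflecting $[0,n]$ if necessary, we have $h(u)\le h(v)<t$. The conclusion of the lemma and Observation~\ref{o:see} yield:
\begin{itemize}
\item[$(*)$] If Alice leaves an outer subinterval of $[u,v]$ eaten and only shifts afterwards, then the final value is at least $h(u)$.
\end{itemize}

\noindent
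\emph{Step 2: One jump.}
Put $\delta:=h(v)-h(u)$, $e:=\out[u,v]$ and $f:=\inn[0,u]$. Alice can sweep $[0,u]$ as in Lemma~\ref{l:median} and then only shift. Every final value is at least $h(0)$, so
\begin{equation}\label{e:f}
1-h(u)-f/2<t.
\end{equation}
Moreover,
\begin{equation}\label{e:ef}
e+f=|p_1|+|p_3|+\dots+|p_{v-1}|\le\out[v-n,v]=h(v)<t.
\end{equation}
These inequalities give $\delta+e/2<2t-1+(e+f)/2<5t/2-1=1/9$, that is,
\begin{equation}\label{e:key}
1-\delta-e/2>2t.
\end{equation}

\noindent
\emph{Step 3: Two jumps.}
On $[u,v]$ define $\varphi(z):=h(z)$ for odd $z$ and $\varphi(z):=h(z)-\delta$ for even $z$. Then $\varphi(u)=\varphi(v)=h(u)<t$.

Suppose that Alice sweeps $[u,v]$ and then only shifts. When Bob reaches $w\in\{u,v\}$, the other end $z$ of the eaten interval has the parity of $w$. The bonus is therefore $\varphi(z)-\varphi(w)=\varphi(z)-h(u)$. By $(*)$ and Observation~\ref{o:see} we get:
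\begin{itemize}
\item[$(**)$] This bonus and the final value add up to at least $\varphi(z)$, for a cut $z\in[u,v]$ seen by every outer slice of the interval that was eaten when the sweep began.
\end{itemize}
Alice may play in this way after starting with any inner slice of $[u,v]$, so each of these slices sees a cut with $\varphi<t$. By \eqref{e:step} and \eqref{e:key}, two consecutive values of $\varphi$ have sum at least $1-\delta>2t$. Thus Lemma~\ref{l:pair} applies to $\varphi$ on $[u,v]$. It gives an inner subinterval $[x,y]$ with $\varphi(x),\varphi(y)<t$, and in particular $y-x\ge3$.

Now let Alice sweep $[x,y]$ as in Lemma~\ref{l:median}. The inner slices of $[x,y]$ are outer slices of $[u,v]$, so $\inn[x,y]\le e$. By \eqref{e:key}, her bonus is at least
$$1-\delta-\varphi(x)-\varphi(y)-e/2\ >\ 2t-\varphi(x)-\varphi(y).$$
The eaten interval is then an outer subinterval of $[x,y]$, and so an inner subinterval of $[u,v]$. She goes on to sweep $[u,v]$ and then only shifts. By $(**)$ and the choice of $[x,y]$, this adds at least $\min\{\varphi(x),\varphi(y)\}$. She has jumped twice, and her share exceeds
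$$2t-\max\{\varphi(x),\varphi(y)\}>t,$$
a contradiction.
\end{proof}

\section{The upper bound}\label{s:upper}

The example below appears in~\cite{BB,CKMSV}, and \cite{CKMSV,KMU} credit the upper bound to Winkler. The verification is a condensed form of the arguments in~\cite{CKMSV,KMU}.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Take the slice sizes $01010\ 01020\ 02020$, which form three \emph{blocks} of sizes $2$, $3$ and $4$. Before any turn of Bob, the remaining slices form a path with an even number of slices. He can collect either of its two alternating classes by taking the end slice in that class and shifting from then on. If Alice starts with a zero slice, this gives him at least $\lceil 9/2\rceil=5$.

Suppose that she starts with a positive slice of a block $X$. Bob takes the end slice of $X$ next to hers. The remaining sizes read
$$0\,y\,0\,y'\,0\quad 0\,z\,0\,z'\,0\quad 0\,q\,0,$$
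where the first two groups are the other blocks $Y$ and $Z$. Bob shifts until he has taken either $q$ or both $y$ and $y'$. Meanwhile, and in her next turn, Alice gets only zero slices. Bob can then collect the remaining positive slices of any one block, since they lie in one class. So he gets at least $q+\max\{|Y|,|Z|\}$ in the first case and at least $|Y|+|Z|\ge5$ in the second. The first amount is $2+3$ if $|X|=4$, and at least $1+4$ otherwise.
\end{proof}

\section{One-jump strategies}\label{s:one}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Again let $n\ge3$ be odd and $|P|=1$. Put $t:=7/16$ and suppose that Alice has no one-jump strategy with gain $t$. Step~1 and the inequalities \eqref{e:f} and \eqref{e:ef} remain valid, since they use at most one jump and need only $t\le1/2$. Put $g:=\inn[u,v]$. By \eqref{e:odd}, \eqref{e:f} and \eqref{e:ef},
$$g+\delta=1+e-2h(u)<e+f+2t-1<3t-1=5/16.$$
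By Lemma~\ref{l:median} and $(*)$, every outer subinterval $[a,b]$ of $[u,v]$ of length at least $3$ provides a one-jump strategy with gain
\begin{equation}\label{e:sub}
1-h(a)-h(b)-\tfrac12\inn[a,b]+h(u).
\end{equation}
For $[a,b]=[u,v]$ this shows that $1-h(v)-g/2<t$, so $g>2-4t=1/4$. Consequently,
$$\delta+g/4<5/16-3/16=1-2t.$$

In particular $1-\delta>2t$, so $\varphi$ and $[x,y]$ can be obtained as in Step~3, where only one jump was used to find them. The intervals $[u,x]$ and $[y,v]$ are disjoint outer subintervals of $[u,v]$. Both have length at least $3$, because $\varphi<t$ at their ends. Let $[a,b]$ be one of them with $\inn[a,b]\le g/2$. Then $\varphi$ equals $h(u)$ at one end of $[a,b]$ and is below $t$ at the other, so $h(a)+h(b)<h(u)+t+\delta$. Hence \eqref{e:sub} exceeds $1-t-\delta-g/4>t$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB}
D.~E.~Brown and L.~G.~Brown,
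Graph games and the pizza problem,
arXiv:1509.07533 (2015).

\bibitem{CKMSV}
J.~Cibulka, J.~Kyn\v{c}l, V.~M\'esz\'aros, R.~Stola\v{r} and P.~Valtr,
Solution of Peter Winkler's pizza problem,
arXiv:0812.4322 (2008).

\bibitem{KMU}
K.~Knauer, P.~Micek and T.~Ueckerdt,
How to eat $4/9$ of a pizza,
\emph{Discrete Mathematics} 311 (2011), 1635--1645; arXiv:0812.2870.

\end{thebibliography}

\end{document}
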